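\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\WW}{\mathbb W}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\weakto}{\rightsquigarrow}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}

\title{\bfseries A Short Proof of the Wasserstein Weak Limit\\
in Strongly Identifiable Mixture Models}
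\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Le, Pham, Rinaldo and Ho recently identified the joint limit law of the
relative-density error and the squared Wasserstein error of the maximum
likelihood estimator in an overfitted, strongly identifiable finite mixture. We
give a short, self-contained proof of their theorem. We regard
$\sqrt n(\widehat G_n-G_*)$ as a linear functional on smooth functions of the
component parameter. The Gaussian limit then comes from a classical central
limit theorem on the parameter space, and after a coupling the argument concerns
a single deterministic sequence. One subsequence extraction leads to the rate,
the tangent set and the existence of the limiting maximizer. Linear programming
duality gives the transportation cost. The proof needs no consistency step, no
entropy bound for a class of mixtures, no argmax theorem and no analysis of
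transport plans. It also removes one of the three original assumptions, weakens
another, and shows that the Wasserstein limit is never Gaussian.
\end{abstract}

\section{Introduction}

A finite mixture describes a population made up of a few homogeneous groups. Its
density
\[
 p_G(x)=\int_\Theta f_\theta(x)\,dG(\theta)
\]
is determined by a family of kernels $f_\theta$ and a discrete \emph{mixing
measure} $G$, whose atoms and weights are the parameters and proportions of the
groups. The number $p$ of atoms of the true measure $G_*$ is seldom known, so the
likelihood is often maximized over measures with at most $k$ atoms, where $k>p$.

The resulting estimator $\widehat G_n$ is irregular. A spare atom may split a
true atom, or it may stay away from the true support while its weight vanishes.
\citet{LPRH} determined how these effects combine in the limit law of the
Wasserstein error $W_2(\widehat G_n,G_*)$. This article gives a short proof of
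their theorem.

\subsection{Related literature}

The fourth-root rate for overfitted mixtures goes back to \citet{Chen}, and its
Wasserstein formulation to \citet{Nguyen} and \citet{HoNguyen}. The usual proof
divides $p_G-p_{G_*}$ by a sum of local moments, passes to a subsequence and
applies strong identifiability. We use this device too, with the normalizing sum
of \citet{GvH}. Studying a mixing measure through its integrals against test
functions is also familiar \citep{WuYang,WMN}.

A second line of work treats the likelihood ratio through the class of normalized
scores \citep{DCG,LiuShao,AGM,ZV}. An inequality of \citet{Gassiat} gives the
root-$n$ density rate without a consistency argument, once that class is shown to
be Donsker. Our rate argument is in the same spirit. Its algebra is that of the
bound on the Lagrange multiplier in empirical likelihood \citep{Owen}.

On a fixed finite space, \citet{SM} expressed the directional derivative of the
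transportation cost as a maximum over dual potentials, and \citet{dBGL} used
duality in the semidiscrete case. The polyhedron $V$ of Section~\ref{sec:W} is the
one found by \citet{SM}. In our problem the atoms also move and merge.

The theorem, the description of the tangent set and the transportation functional
$\Omega$ are due to \citet{LPRH}. Their proof runs through thirteen lemmas. It
establishes consistency, inverse inequalities, bracketing bounds for the
normalized scores, a uniform likelihood expansion and Hausdorff convergence of the
local models, and then applies the argmax theorem of \citet{Cox}. The Wasserstein
part compares transport plans before and after collapsing clusters, and proves
stability of a linear program. We know of no other proof. The extension to
variational inference by \citet{PLH} takes its tangent set and transportation
expansion from that paper.

\subsection{Contributions}

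Write $p_*=p_{G_*}$ and $\widehat h_n=\sqrt n\,(p_{\widehat G_n}-p_*)/p_*$. The
result to be proved, Theorem~\ref{thm:main}, is
\[
 \bigl(\widehat h_n,\ \sqrt n\,W_2^2(\widehat G_n,G_*)\bigr)
 \weakto\bigl(H^\dagger,\ \Omega(H^\dagger)\bigr),
\]
where $H^\dagger$ maximizes a Gaussian criterion over a nonconvex cone. Three
observations shorten the proof.

First, \emph{the score is linear in the mixing measure}. The linear term of the
log-likelihood ratio at $G$ is $\int Z_n\,d\{\sqrt n(G-G_*)\}$, where
\[
 Z_n(\theta)=\frac1{\sqrt n}\sum_{r=1}^n
 \Bigl\{\frac{f_\theta(X_r)}{p_*(X_r)}-1\Bigr\}.
\]
This process is indexed by the Euclidean set $\Theta$, and it converges in
$C^2(\Theta)$ by a textbook central limit theorem. The singular geometry of
mixtures therefore plays no part in the probabilistic step.

Second, \emph{it is enough to follow one sequence}. Once $Z_n$ converges almost
surely, we fix an outcome and normalize the sequence $\widehat G_n-G_*$ itself. A
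single inequality for the logarithm shows that the normalizing factor is
$O(n^{-1/2})$ and gives the limit of the likelihood ratio. Every limit point then
maximizes the Gaussian criterion, so the existence of a maximizer needs no
separate proof.

Third, \emph{the transportation cost is a supremum of linear functionals}. The
relevant dual potentials are quadratic near each true atom, so they can serve as
test functions. The expansion of $W_2^2$ follows from convergence on test
functions and concavity.

From \citet{LPRH} we keep the rank count in Lemma~\ref{lem:extract} and the simplex
construction in Lemma~\ref{lem:recover}. Like them, we prove uniqueness of the
maximizer by varying one Gaussian coordinate; our version follows
\citet[Lemma~2.6]{KP}. All three arguments are given in full. The only results
used without proof are the classical ones listed in Appendix~\ref{app:tools}.

\subsection{Organization of the article}

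Section~\ref{sec:model} fixes the setting. Section~\ref{sec:L} treats the tangent
set and the likelihood. Section~\ref{sec:W} treats the transportation cost and
states the theorem, and Section~\ref{sec:disc} records some by-products.
Appendices~\ref{app:L} and~\ref{app:W} contain the complete proofs.

\section{Notation and preliminaries}\label{sec:model}

Vectors, matrices and tensors carry the Euclidean norm $\|\cdot\|$. The arrow
$\weakto$ denotes convergence in distribution, $\mathcal L(Y)$ is the law of $Y$,
and $a^+=\max\{a,0\}$. Subsequences are not relabeled.

\subsection{Mixing measures and likelihood}

Let $\Theta\subset\RR^d$ be compact and convex, and let $\cO_k$ be the set of
probability measures on $\Theta$ with at most $k$ atoms. The kernels $f_\theta$ are
probability densities with respect to a measure $\mu$ on a Borel subset of a
Euclidean space. The true mixing measure is
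\[
 G_*=\sum_{i=1}^p\pi_i^*\delta_{\theta_i^*},\qquad 1\le p<k,
\]
with positive weights and distinct atoms in the interior of $\Theta$. The data
$X_1,\dots,X_n$ are independent with law $P_*=p_*\,d\mu$, and $P_n$ is their
empirical measure. The norm and inner product of $L^2(P_*)$ are $\|\cdot\|_*$ and
$\langle\cdot,\cdot\rangle_*$, and $\rho(G)=\|(p_G-p_*)/p_*\|_*$. The estimator
$\widehat G_n$ is any measurable maximizer of
$\ell_n(G)=\sum_{r\le n}\log p_G(X_r)$ over $\cO_k$. Finally, $W_2^2(G,G')$ is the
minimum of $\EE\|Y-Y'\|^2$ over couplings of $Y\sim G$ and $Y'\sim G'$.

\subsection{Assumptions}

\begin{assumption}[Smoothness]\label{ass:smooth}
For $\mu$-almost every $x$, the function $\theta\mapsto f_\theta(x)$ is positive on
$\Theta$ and of class $C^3$ on a neighborhood of $\Theta$, and
\[
 \sup_{\theta\in\Theta}\|\nabla_\theta^jf_\theta(x)\|\le F(x)\,p_*(x),
 \qquad j=0,1,2,3,
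\]
where $F\in L^2(P_*)$.
\end{assumption}

\begin{assumption}[Second-order strong identifiability]\label{ass:id}
For any $2k$ or fewer distinct points of $\Theta$, the functions
$\partial_\theta^af_\theta$, with $\theta$ one of these points and $a$ a
multi-index of order $|a|\le2$, are linearly independent modulo $\mu$-null sets.
\end{assumption}

These conditions are implied by Assumptions~2.1 and~2.3 of \citet{LPRH}, who
require $F\in L^{2+\eta}(P_*)$ for some $\eta>0$. Their Assumption~2.2, which asks
that the log-likelihoods form a Glivenko--Cantelli class, is not needed. We discard
the exceptional null set in Assumption~\ref{ass:smooth}.

\subsection{Mixing measures as functionals}

Let $\BB=C^2(\Theta)$ be the space of $C^2$ functions on the interior of $\Theta$
whose derivatives of order at most two extend continuously to $\Theta$. With the
norm $\max_{|a|\le2}\sup_\Theta|\partial^a\phi|$, it is a separable Banach space.
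For $u$ in the dual space $\BB^*$, put
\[
 g_x(\theta)=\frac{f_\theta(x)}{p_*(x)},\qquad h_u(x)=u(g_x).
\]
Then $\|g_x\|_\BB\le F(x)$ and $h_{G-G_*}=(p_G-p_*)/p_*$.

A \emph{test function} is a continuous function on $\Theta$ that is $C^2$ near each
$\theta_i^*$. Let $\cU$ be the linear span of the functionals
$\phi\mapsto\phi(\theta)$, $\theta\in\Theta$, and
$\phi\mapsto\partial^a\phi(\theta_i^*)$, $|a|\le2$. It contains the finitely
supported signed measures, and its elements restrict to elements of $\BB^*$. We
write $u_m\to u$ in $\cU$ if $u_m(\phi)\to u(\phi)$ for every test function $\phi$.

In that case $K=\sup_m\|u_m\|_{\BB^*}$ is finite, by the uniform boundedness
principle. With dominated convergence, this gives
\begin{equation}\label{eq:basic}
 |h_{u_m}|\le KF,\qquad \|h_{u_m}-h_u\|_*\to0,\qquad
 u_m(z_m)\to u(z)\ \text{ whenever }z_m\to z\text{ in }\BB.
\end{equation}

\section{Tangent geometry and the likelihood limit}\label{sec:L}

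\subsection{The attainable tangent set}

The \emph{attainable tangent set} $\cT_k$ consists of the $L^2(P_*)$ limits of
sequences $(p_{G_m}-p_*)/(t_mp_*)$ with $G_m\in\cO_k$ and $t_m\downarrow0$. We
describe it through the limits of $(G_m-G_*)/t_m$ in $\cU$.

A \emph{configuration} $\gamma=(\alpha,\beta,C,\nu)$ consists of numbers
$\alpha_i$, vectors $\beta_i\in\RR^d$ and positive-semidefinite $d\times d$
matrices $C_i$, for $i\le p$, together with a measure
$\nu=\sum_{\ell\le q}c_\ell\delta_{\eta_\ell}$. Here $q\ge0$, $c_\ell>0$, and the
$\eta_\ell$ are distinct points of $\Theta$ outside the support of $G_*$. We
identify $\gamma$ with the following element of $\cU$:
\[
 \gamma(\phi)=\sum_{i=1}^p\Bigl\{\alpha_i\phi(\theta_i^*)
 +\beta_i^\top\nabla\phi(\theta_i^*)
 +\tfrac12\tr\bigl(C_i\nabla^2\phi(\theta_i^*)\bigr)\Bigr\}+\int\phi\,d\nu .
\]
Let $\Gamma_k$ be the cone of configurations satisfying
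\begin{equation}\label{eq:budget}
 \gamma(1)=\sum_{i=1}^p\alpha_i+\nu(\Theta)=0,\qquad
 q+\sum_{i=1}^p\rank(C_i)\le k-p .
\end{equation}

The first lemma is the compactness statement on which the proof rests. It does not
assume that $G_m$ approaches $G_*$. The second lemma is its converse.

\begin{lemma}[Extraction]\label{lem:extract}
Every sequence $G_m\in\cO_k$ has a subsequence along which
\[
 G_m-G_*=D_mu_m,\qquad D_m\ge0,\qquad u_m(1)=0,\qquad u_m\to\gamma\ \text{ in }\cU,
\]
where $\gamma$ is a configuration with $h_\gamma\ne0$. If $D_m\to0$, then
$\gamma\in\Gamma_k$.
\end{lemma}

\begin{lemma}[Recovery]\label{lem:recover}
For every $\gamma\in\Gamma_k$ there are measures $G_t\in\cO_k$, defined for all
small $t>0$, such that $(G_t-G_*)/t\to\gamma$ in $\cU$ as $t\downarrow0$.
\end{lemma}

\begin{proposition}[Structure of the tangent set]\label{prop:T}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},nosep]
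\item If $G_m\in\cO_k$, $0<t_m\to0$ and $\rho(G_m)=O(t_m)$, then a subsequence of
$(G_m-G_*)/t_m$ converges in $\cU$ to an element of $\Gamma_k$.
\item The map $\gamma\mapsto h_\gamma$ is a bijection from $\Gamma_k$ onto $\cT_k$.
\item The sets $\{h\in\cT_k:\|h\|_*\le M\}$ are compact. For each test function
$\phi$, the map $h_\gamma\mapsto\gamma(\phi)$ is continuous on $\cT_k$.
\end{enumerate}
\end{proposition}

\subsection{The likelihood along a sequence}

Two statistics control the likelihood:
\[
 Z_n=\frac1{\sqrt n}\sum_{r=1}^n(g_{X_r}-1)\in\BB,\qquad
 R_n=\sup_{\|u\|_{\BB^*}\le1}\bigl|(P_n-P_*)h_u^2\bigr|
 +\max_{r\le n}\frac{F(X_r)}{\sqrt n}.
\]

\begin{lemma}[Coupling]\label{lem:couple}
There is a probability space carrying a centered Gaussian element $Z$ of $\BB$ and,
for each $n$, a sample with law $P_*^{\otimes n}$, such that almost surely
\begin{equation}\label{eq:good}
 Z_n\to Z\ \text{ in }\BB,\qquad R_n\to0 .
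\end{equation}
Moreover, $\EE\{\gamma(Z)\gamma'(Z)\}=\langle h_\gamma,h_{\gamma'}\rangle_*$ for
$\gamma,\gamma'\in\Gamma_k$.
\end{lemma}

The theorem concerns only the law of each sample, so from now on we work on this
space. For $\gamma\in\Gamma_k$ and $h\in\cT_k$, define
\[
 \WW(h_\gamma)=\gamma(Z),\qquad Q(h)=\WW(h)-\tfrac12\|h\|_*^2 .
\]
By Lemma~\ref{lem:couple} and Proposition~\ref{prop:T}, $\WW$ is a version of the
isonormal Gaussian process on $\cT_k$ with continuous paths. Since $\cT_k$ is
separable, all continuous versions have the same law as random functions. Thus $Q$
is the limiting criterion of \citet{LPRH}.

\begin{lemma}[Likelihood along a sequence]\label{lem:lik}
Fix an outcome satisfying \eqref{eq:good}. Suppose that, along a subsequence,
$G_n\in\cO_k$ and
\[
 \sqrt n\,(G_n-G_*)=\tau_nu_n,\qquad \tau_n\ge0,\qquad u_n(1)=0,\qquad
 u_n\to\gamma\ \text{ in }\cU .
\]
\begin{enumerate}[label=\textup{(\roman*)},nosep]
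\item If $h_\gamma\ne0$ and $\ell_n(G_n)\ge\ell_n(G_*)$, then $\tau_n$ is bounded.
\item If $\tau_n\to\tau<\infty$ and $\gamma\in\Gamma_k$, then
$\ell_n(G_n)-\ell_n(G_*)\to Q(h_{\tau\gamma})$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Uniqueness]\label{lem:unique}
Almost surely, $Q$ has at most one maximizer on $\cT_k$.
\end{lemma}

The results of this section are proved in Appendix~\ref{app:L}.

\section{Dual expansion and weak convergence of the Wasserstein error}\label{sec:W}

\subsection{The transportation functional and its dual form}

Put $d_{ij}=\|\theta_i^*-\theta_j^*\|$. For $\gamma\in\Gamma_k$, \citet{LPRH} define
\begin{equation}\label{eq:Omega}
 \Omega(h_\gamma)=\sum_{i=1}^p\tr(C_i)+\min_{x,y\ge0}
 \Bigl\{\sum_{i\ne j}d_{ij}^2x_{ij}
 +\sum_{\ell,i}\|\eta_\ell-\theta_i^*\|^2y_{\ell i}\Bigr\},
\end{equation}
where the minimum is subject to
\begin{equation}\label{eq:flow}
 \sum_iy_{\ell i}=c_\ell\quad(\ell\le q),\qquad
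 \sum_{j\ne i}(x_{ij}-x_{ji})-\sum_\ell y_{\ell i}=\alpha_i\quad(i\le p).
\end{equation}
We use the dual of this program. For $v\in\RR^p$, let
\[
 \phi_v(\theta)=\min_{i\le p}\bigl\{v_i+\|\theta-\theta_i^*\|^2\bigr\},\qquad
 V=\{v\in\RR^p:v_i-v_j\le d_{ij}^2\text{ for all }i\ne j\}.
\]
Let $V^\circ$ be the open convex set on which all these inequalities are strict. If
$v\in V^\circ$, then $\phi_v(\theta)=v_i+\|\theta-\theta_i^*\|^2$ near $\theta_i^*$,
so $\phi_v$ is a test function.

\begin{proposition}[Dual expansion]\label{prop:W}
For every $\gamma\in\Gamma_k$,
\begin{equation}\label{eq:dual}
 \Omega(h_\gamma)=\sup_{v\in V^\circ}\gamma(\phi_v).
\end{equation}
If $G_m\in\cO_k$, $0<t_m\to0$ and $(G_m-G_*)/t_m\to\gamma$ in $\cU$, then
$W_2^2(G_m,G_*)/t_m\to\Omega(h_\gamma)$.
\end{proposition}

\subsection{The joint limit and the fourth-root law}

\begin{theorem}[{\citealp[Theorem~4.3]{LPRH}}]\label{thm:main}
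Under Assumptions~\ref{ass:smooth} and~\ref{ass:id}, the criterion $Q$ almost surely
has exactly one maximizer $H^\dagger$ on $\cT_k$, and
\[
 \bigl(\widehat h_n,\ \sqrt n\,W_2^2(\widehat G_n,G_*)\bigr)
 \weakto\bigl(H^\dagger,\ \Omega(H^\dagger)\bigr)
 \qquad\text{in }L^2(P_*)\times\RR .
\]
In particular, $\rho(\widehat G_n)=O_P(n^{-1/2})$,
$W_2(\widehat G_n,G_*)=O_P(n^{-1/4})$ and
\[
 n^{1/4}W_2(\widehat G_n,G_*)\weakto\{\Omega(H^\dagger)\}^{1/2}.
\]
This last limit is nonnegative and has unbounded support, so it is not Gaussian.
\end{theorem}

Appendix~\ref{app:W} contains the proofs of both results. The original statement
says that the limit is generally non-Gaussian. The last sentence of
Theorem~\ref{thm:main} shows that there are no exceptions when $k>p$.

\section{Discussion}\label{sec:disc}

The proof shows that, on the coupling space, $\sqrt n(\widehat G_n-G_*)$ converges
almost surely in $\cU$ to the configuration $\gamma^\dagger$ of $H^\dagger$. The
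density limit and the Wasserstein limit are two consequences of this fact. Jointly
with them, we obtain
\[
 \sqrt n\int\phi\,d(\widehat G_n-G_*)\weakto\gamma^\dagger(\phi),\qquad
 \ell_n(\widehat G_n)-\ell_n(G_*)\weakto Q(H^\dagger)
\]
for every test function $\phi$. Proposition~\ref{prop:T} and
Proposition~\ref{prop:W} also recover the tangent-set characterization of
\citet{LPRH} and, by passing to subsequences, their sequential expansion.

The argument is qualitative. Like the original one, it concerns a fixed $G_*$ and a
fixed $k$, and it gives no rate for the distributional approximation.

\appendix

\section{Background results}\label{app:tools}

We use strong duality for finite linear programs, the uniform boundedness
principle, Skorokhod's representation theorem, and the fact that the dual unit ball
of a separable Banach space is weak-$*$ compact and metrizable. We also use three
standard convergence theorems.

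\begin{enumerate}[label=(F\arabic*)]
\item\label{F:clt} Let $\xi_1,\xi_2,\dots$ be independent and identically
distributed in $C(\Theta;\RR^N)$. Suppose that the supremum norm and the Lipschitz
constant of $\xi_1$ have finite second moments. Then
$n^{-1/2}\sum_{r\le n}(\xi_r-\EE\xi_r)$ converges weakly in $C(\Theta;\RR^N)$ to a
centered Gaussian element with the covariance of $\xi_1$
(\citealp{JM}; \citealp[Example~19.7]{vdV}).

\item\label{F:lln} Let $\psi_s$ be measurable functions indexed by a compact metric
space, with a $P_*$-integrable envelope, such that $s\mapsto\psi_s(x)$ is
continuous for each $x$. Then $\sup_s|(P_n-P_*)\psi_s|\to0$ almost surely
\citep[Example~19.8]{vdV}.

\item\label{F:conc} If finite concave functions on an open convex subset of $\RR^p$
converge pointwise to a finite limit, then they converge uniformly on compact
subsets \citep[Theorem~10.8]{Rock}.
\end{enumerate}

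\section{Proofs for Section~\ref{sec:L}}\label{app:L}

\subsection{The tangent set}

\begin{proof}[Proof of Lemma~\ref{lem:extract}]
If $G_m=G_*$ infinitely often, take $D_m=0$ and let $u_m=\gamma$ be a first partial
derivative at $\theta_1^*$. We may therefore assume that $G_m\ne G_*$ for all $m$.

\step{Step 1: The limit.} Write $G_m=\sum_{j=1}^k\pi_{jm}\delta_{\theta_{jm}}$,
allowing zero weights, and pass to a subsequence along which
$\theta_{jm}\to\bar\theta_j$ for each $j$. Let
$L_i=\{j:\bar\theta_j=\theta_i^*\}$ for $1\le i\le p$, and let $L_0$ contain the
other labels. With $\Delta_{jm}=\theta_{jm}-\theta_i^*$ for $j\in L_i$, set
\[
 a_{im}=\sum_{j\in L_i}\pi_{jm}-\pi_i^*,\qquad
 b_{im}=\sum_{j\in L_i}\pi_{jm}\Delta_{jm},\qquad
 S_{im}=\sum_{j\in L_i}\pi_{jm}\Delta_{jm}\Delta_{jm}^\top,
\]
\[
 D_m=\sum_{i=1}^p\bigl(|a_{im}|+\|b_{im}\|+\tr S_{im}\bigr)+\sum_{j\in L_0}\pi_{jm}.
\]
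Since $G_m\ne G_*$, we have $D_m>0$. For a test function $\phi$, Taylor's formula at
the true atoms and continuity at the other $\bar\theta_j$ give
\[
 (G_m-G_*)(\phi)=\sum_{i=1}^p\Bigl\{a_{im}\phi+b_{im}^\top\nabla\phi
 +\tfrac12\tr(S_{im}\nabla^2\phi)\Bigr\}(\theta_i^*)
 +\sum_{j\in L_0}\pi_{jm}\phi(\bar\theta_j)+o(D_m).
\]
After division by $D_m$ the coefficients are bounded, so they converge along a
further subsequence. Hence $u_m=(G_m-G_*)/D_m$ converges in $\cU$ to a configuration
$\gamma$ with
\[
 \gamma(1)=0,\qquad q\le|L_0|,\qquad
 \sum_i\bigl(|\alpha_i|+\|\beta_i\|+\tr C_i\bigr)+\nu(\Theta)=1 .
\]
It involves at most $p+k\le2k$ points, so Assumption~\ref{ass:id} gives
$h_\gamma\ne0$.

\step{Step 2: The rank count.} Suppose that $D_m\to0$. Then the cluster mass
$M_{im}=\pi_i^*+a_{im}$ tends to $\pi_i^*>0$, and $L_i$ is nonempty. The matrix
$S_{im}-b_{im}b_{im}^\top/M_{im}$ is a multiple of the covariance matrix of a law on
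at most $|L_i|$ points, so its rank is at most $|L_i|-1$. Divided by $D_m$, it tends
to $C_i$, because $\|b_{im}\|^2\le D_m^2$. Rank is lower semicontinuous, so
\[
 q+\sum_i\rank(C_i)\le|L_0|+\sum_i(|L_i|-1)=k-p. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:recover}]
Let $Y_i$ be a centered random vector with covariance $C_i/\pi_i^*$ that takes
$\rank(C_i)+1$ values. A suitable linear image of the uniform law on the vertices
of a centered regular simplex will do. Put
\[
 G_t=\sum_{i=1}^p(\pi_i^*+t\alpha_i)\,
 \mathcal L\bigl(\theta_i^*+\sqrt t\,Y_i+t\beta_i/\pi_i^*\bigr)+t\nu .
\]
The true atoms are interior and \eqref{eq:budget} holds, so $G_t\in\cO_k$ for small
$t$. The displacement $\sqrt t\,Y_i+t\beta_i/\pi_i^*$ is $O(\sqrt t)$, with mean
$t\beta_i/\pi_i^*$ and second-moment matrix $tC_i/\pi_i^*+O(t^2)$. Taylor's formula
gives $G_t(\phi)=G_*(\phi)+t\gamma(\phi)+o(t)$ for each test function $\phi$.
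\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:T}]
(i) Apply Lemma~\ref{lem:extract}. By \eqref{eq:basic},
$\rho(G_m)=D_m\|h_{u_m}\|_*$ with $\|h_{u_m}\|_*\to\|h_\gamma\|_*>0$. Thus
$D_m=O(t_m)$, and so $\gamma\in\Gamma_k$. Along a further subsequence
$D_m/t_m\to\tau$, and then $(G_m-G_*)/t_m\to\tau\gamma\in\Gamma_k$.

(ii) By \eqref{eq:basic}, Lemma~\ref{lem:recover} shows that $h_\gamma\in\cT_k$, and
(i) shows that the map is onto. Two elements of $\Gamma_k$ together involve at most
$p+2(k-p)\le2k$ points, so Assumption~\ref{ass:id} gives injectivity.

(iii) Fix $\phi$, and let $h_{\gamma_m}$ be a bounded sequence in $\cT_k$. By
Lemma~\ref{lem:recover}, choose $u_m=(G_m-G_*)/t_m$ with $G_m\in\cO_k$,
$0<t_m\le1/m$ and
\[
 \|h_{u_m}-h_{\gamma_m}\|_*+|u_m(\phi)-\gamma_m(\phi)|\le1/m .
\]
By (i), $u_m\to\gamma\in\Gamma_k$ along a subsequence. Along it,
$h_{\gamma_m}\to h_\gamma$ and $\gamma_m(\phi)\to\gamma(\phi)$. The first limit
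proves compactness. The two limits together prove continuity, since $h_\gamma$
determines $\gamma$.
\end{proof}

\subsection{The likelihood and the Gaussian criterion}

\begin{proof}[Proof of Lemma~\ref{lem:couple}]
The map $\phi\mapsto(\partial^a\phi)_{|a|\le2}$ identifies $\BB$ with a closed
subspace of some $C(\Theta;\RR^N)$. Since $\Theta$ is convex, each $\partial^ag_x$
with $|a|\le2$ is bounded by $F(x)$ and is $F(x)$-Lipschitz. The mean of $g_{X_1}$
in $\BB$ is the constant function $1$, because its value at $\theta$ is
$\int f_\theta\,d\mu$. By \ref{F:clt}, $Z_n\weakto Z$ in $\BB$, where $Z$ is centered
Gaussian with the covariance of $g_{X_1}$. For $\gamma\in\Gamma_k$, the variable
$\gamma(g_{X_1})=h_\gamma(X_1)$ has mean $\gamma(1)=0$. This gives the covariance
formula.

The first term of $R_n$ tends to zero by \ref{F:lln}, applied to the weak-$*$
compact unit ball of $\BB^*$ with envelope $F^2$. For the second term,
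\[
 \PP\Bigl\{\max_{r\le n}F(X_r)>\eps\sqrt n\Bigr\}
 \le\eps^{-2}P_*\bigl(F^2\mathbf 1_{\{F>\eps\sqrt n\}}\bigr)\to0 .
\]
Hence $(Z_n,R_n)\weakto(Z,0)$ in the Polish space $\BB\times\RR$. Skorokhod's theorem
provides copies that converge almost surely. On an extension of that probability
space, draw the $n$th sample from its conditional law given $(Z_n,R_n)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lik}]
Let $K=\sup_n\|u_n\|_{\BB^*}$. By \eqref{eq:basic} and \eqref{eq:good},
\[
 A_n:=u_n(Z_n)\to\gamma(Z),\qquad
 B_n:=P_nh_{u_n}^2\to\|h_\gamma\|_*^2,\qquad
 \eps_n:=KR_n\to0 .
\]
For the middle limit we used $|B_n-\|h_{u_n}\|_*^2|\le K^2R_n$. The numbers
$y_r=p_{G_n}(X_r)/p_*(X_r)-1=\tau_nh_{u_n}(X_r)/\sqrt n$ exceed $-1$ and satisfy
\[
 \sum_ry_r=\tau_nA_n,\qquad \sum_ry_r^2=\tau_n^2B_n,\qquad |y_r|\le\tau_n\eps_n .
\]
Summing the identity $y-\log(1+y)=y^2\int_0^1s(1+sy)^{-1}ds$ over the $y_r$ gives
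\begin{equation}\label{eq:log}
 \frac{\tau_n^2B_n}{2(1+\tau_n\eps_n)}
 \le\tau_nA_n-\{\ell_n(G_n)-\ell_n(G_*)\}
 \le\frac{\tau_n^2B_n}{2(1-\tau_n\eps_n)} .
\end{equation}
The left inequality always holds, and the right one holds when $\tau_n\eps_n<1$.
Part (ii) follows by taking limits. In part (i), the left inequality gives
$\tau_nB_n\le2|A_n|(1+\tau_n\eps_n)$, that is,
\[
 \tau_n\bigl(B_n-2|A_n|\eps_n\bigr)\le2|A_n| .
\]
The factor in parentheses tends to $\|h_\gamma\|_*^2>0$, so $\tau_n$ is bounded.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:unique}]
Fix a unit vector $e\in\cT_k$ and numbers $M>0$ and $c<c'$ for which the compact sets
\[
 A=\{h\in\cT_k:\|h\|_*\le M,\ \langle h,e\rangle_*\le c\},\qquad
 A'=\{h\in\cT_k:\|h\|_*\le M,\ \langle h,e\rangle_*\ge c'\}
\]
are nonempty. Write $Q(h)=\xi\langle h,e\rangle_*+Q_0(h)$ with $\xi=\WW(e)$. The
standard normal variable $\xi$ is uncorrelated with the continuous Gaussian process
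$Q_0$, and hence independent of it. For fixed $Q_0$, raising $\xi$ by $s>0$ raises
$\max_{A'}Q-\max_AQ$ by at least $s(c'-c)$. This difference therefore vanishes for
at most one value of $\xi$, and it is almost surely nonzero.

This holds simultaneously for all rational $M,c,c'$ and all $e$ in a countable dense
set of unit vectors of $\cT_k$. Suppose that $h\ne h'$ are both maximizers. Their
difference cannot be orthogonal to both $h$ and $h'$, so
$\langle h-h',e\rangle_*\ne0$ for one of these $e$. Then one maximizer lies in $A$
and the other in $A'$ for one of the pairs above, and $\max_AQ=\max_{A'}Q$. This is
a contradiction.
\end{proof}

\section{Proofs for Section~\ref{sec:W}}\label{app:W}

\subsection{The dual expansion}

\begin{proof}[Proof of Proposition~\ref{prop:W}]
\step{Step 1: Duality.} The constraints \eqref{eq:flow} are feasible because
$\gamma(1)=0$, and the costs are positive. Give them multipliers $w_\ell$ and $v_i$.
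The dual program maximizes $\sum_\ell c_\ell w_\ell+\sum_i\alpha_iv_i$ subject to
$v\in V$ and $w_\ell\le\phi_v(\eta_\ell)$. Hence
\[
 \Omega(h_\gamma)=\max_{v\in V}\Psi(v),\qquad
 \Psi(v):=\sum_i\tr(C_i)+\sum_i\alpha_iv_i+\int\phi_v\,d\nu .
\]
For $v\in V^\circ$, the function $\phi_v$ has value $v_i$, gradient $0$ and Hessian
$2I$ at $\theta_i^*$, so $\Psi(v)=\gamma(\phi_v)$. Since $\Psi$ is continuous and
$\lambda V\subset V^\circ$ for $0<\lambda<1$, formula \eqref{eq:dual} follows. In the
same way, duality for the transportation problem from $G_m$ to $G_*$ gives
\[
 W_2^2(G_m,G_*)=\max_{v\in\RR^p}J_m(v),\qquad
 J_m(v):=\int\phi_v\,dG_m-\sum_i\pi_i^*v_i .
\]

\step{Step 2: The lower bound.} For $v\in V^\circ$ we have
$J_m(v)=(G_m-G_*)(\phi_v)$, so $J_m(v)/t_m\to\Psi(v)$. By \eqref{eq:dual},
$\liminf_mW_2^2(G_m,G_*)/t_m\ge\Omega(h_\gamma)$.

\step{Step 3: The upper bound.} Adding a constant to all the $v_i$ does not change
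$J_m$, so it has a maximizer $v^m$ with $\min_iv_i^m=0$. These maximizers are
bounded, because
\[
 0\le J_m(v^m)\le\operatorname{diam}(\Theta)^2-\sum_i\pi_i^*v_i^m .
\]
Pass to a subsequence along which $J_m(v^m)/t_m$ tends to its upper limit and
$v^m\to v$. Testing against polynomials shows that $G_m\to G_*$ weakly. Also
$\phi_{v^m}\to\phi_v$ uniformly. Therefore
\[
 0\le\lim_mJ_m(v^m)=\sum_i\pi_i^*\{\phi_v(\theta_i^*)-v_i\}.
\]
No term of this sum is positive, so $\phi_v(\theta_i^*)=v_i$ for all $i$. This means
that $v\in V$.

Fix $0<\lambda<1$, so that $\lambda v\in V^\circ$. The functions $J_m/t_m$ are
concave, so by Step~2 and \ref{F:conc} they converge to $\Psi$ uniformly near
$\lambda v$. Since $\lambda\phi_w\le\phi_{\lambda w}$ for every $w\in\RR^p$,
\[
 \lambda\,\frac{W_2^2(G_m,G_*)}{t_m}=\lambda\,\frac{J_m(v^m)}{t_m}
 \le\frac{J_m(\lambda v^m)}{t_m}\longrightarrow\Psi(\lambda v)\le\Omega(h_\gamma).
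\]
Letting $\lambda\uparrow1$ completes the proof.
\end{proof}

\subsection{The joint weak limit}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute $\widehat G_n$ from the $n$th sample of Lemma~\ref{lem:couple}. Fix an outcome
at which \eqref{eq:good} holds and $Q$ has at most one maximizer. Such outcomes have
probability one.

\step{Step 1: Limit points exist.} Start with any subsequence. By
Lemma~\ref{lem:extract}, it has a further subsequence along which
$\widehat G_n-G_*=D_nu_n$ with $u_n\to\gamma$ and $h_\gamma\ne0$. Since
$\ell_n(\widehat G_n)\ge\ell_n(G_*)$, Lemma~\ref{lem:lik}(i) shows that
$\tau_n=\sqrt nD_n$ is bounded. Hence $D_n\to0$ and $\gamma\in\Gamma_k$. Extract once
more so that $\tau_n\to\tau$, and put $\gamma^\dagger=\tau\gamma\in\Gamma_k$. By
Lemma~\ref{lem:lik}(ii),
\[
 \sqrt n\,(\widehat G_n-G_*)\to\gamma^\dagger\ \text{ in }\cU,\qquad
 \ell_n(\widehat G_n)-\ell_n(G_*)\to Q(h_{\gamma^\dagger}).
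\]

\step{Step 2: Limit points maximize $Q$.} Given $\gamma'\in\Gamma_k$, let $G_n'$ be
its recovery measure from Lemma~\ref{lem:recover} at $t=n^{-1/2}$.
Lemma~\ref{lem:lik}(ii), with $\tau_n=1$, gives
$\ell_n(G_n')-\ell_n(G_*)\to Q(h_{\gamma'})$. As
$\ell_n(\widehat G_n)\ge\ell_n(G_n')$, we get
$Q(h_{\gamma^\dagger})\ge Q(h_{\gamma'})$. Thus $H^\dagger=h_{\gamma^\dagger}$
maximizes $Q$ on $\cT_k$.

\step{Step 3: Convergence.} The maximizer is unique, so $\gamma^\dagger$ does not
depend on the subsequence. Hence the whole sequence $\sqrt n(\widehat G_n-G_*)$ tends
to $\gamma^\dagger$ in $\cU$. Now \eqref{eq:basic} and Proposition~\ref{prop:W} give
\[
 \widehat h_n\to H^\dagger\ \text{ in }L^2(P_*),\qquad
 \sqrt n\,W_2^2(\widehat G_n,G_*)\to\Omega(H^\dagger).
\]
These limits hold almost surely, so they are measurable and the joint weak
convergence follows. The rates and the fourth-root law are immediate.

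\step{Step 4: The limit is not Gaussian.} Let $N$ be the finite-dimensional space of
all $h_\gamma$ with $\gamma=(0,\beta,0,0)$, and let $\cT^\perp=\cT_k\cap N^\perp$.
Adding an element of $N$ changes neither membership in $\cT_k$ nor the value of
$\Omega$. So $\cT_k=N+\cT^\perp$, and $Q$ is additive over this orthogonal sum.
Consequently, the component $H$ of $H^\dagger$ in $\cT^\perp$ maximizes $Q$ on that
cone, and $\Omega(H)=\Omega(H^\dagger)$.

By \eqref{eq:Omega}, $\Omega$ is positively homogeneous and vanishes exactly on $N$.
By \eqref{eq:dual} and Proposition~\ref{prop:T}(iii), it is lower semicontinuous. The
unit vectors of $\cT^\perp$ form a compact set, so $\Omega\ge c\|\cdot\|_*$ on
$\cT^\perp$ for some $c>0$. Since $k>p$, a configuration with a single rank-one
matrix $C_1$ lies in $\Gamma_k$, so $\cT^\perp$ contains a unit vector $e$.
Optimizing $Q$ along the rays through $H$ and $e$ gives
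\[
 \tfrac12\|H\|_*^2=Q(H)\ge\sup_{s\ge0}Q(se)=\tfrac12\{\WW(e)^+\}^2 .
\]
Hence $\Omega(H^\dagger)\ge c\,\WW(e)^+$, where $\WW(e)$ is standard normal. The
nonnegative variable $\{\Omega(H^\dagger)\}^{1/2}$ therefore has unbounded support.
\end{proof}

\end{document}
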